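\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\sA}{\mathscr{A}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sT}{\langle\mathscr{T}\rangle}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Hol}{\mathrm{Holant}}
\newcommand{\CSP}{\#\mathrm{CSP}}
\newcommand{\tp}{^{\mathsf T}}
\newcommand{\leT}{\leq_{\mathrm T}}
\newcommand{\sm}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}

\title{\bf A Short Proof of the Dichotomy for Real Holant$^c$ Problems}
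\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cai, Lu and Xia classified the Holant problems given by real valued functions of Boolean variables together with the two pinning functions. Their main step was to classify $\CSP_2^c$, the complex valued counting CSP with pinning in which every variable occurs an even number of times. There they found the tractable family $\sL$ of local affine functions.

We give short proofs of both theorems. The only classification we assume is that of ordinary Boolean \#CSP. For $\CSP_2^c$, one gadget shows that, outside the hard and the product cases, the third multiplicative differences of all constraint functions are given by a single linear form on $\ZZ_2^2$. The four such forms yield the three remaining tractable families, including $\sL$. For Holant$^c$, we interpolate the projection onto a plane of $2\times2$ matrices and turn it into an {\sc Equality} function in a suitable basis.
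\end{abstract}

\section{Introduction}

A dichotomy theorem for a class of Sum-of-Product problems says which members can be evaluated in polynomial time and proves that the others are \#P-hard. For counting constraint satisfaction problems (\#CSP) on Boolean variables with complex weights, there are two tractable families: the product type functions $\sP$ and the affine functions $\sA$~\cite{CLX14}.

Holant problems are more general, because a variable is an edge of a graph and cannot be copied for free. In Holant$^*$ all unary functions are provided. In Holant$^c$ only the two functions that pin a variable to $0$ or $1$ are provided. Dichotomies for Holant$^*$~\cite{CLX11} and for symmetric Holant$^c$~\cite{CHL12} came first. Cai, Lu and Xia~\cite{CLX18} then proved that a real valued Holant$^c$ problem is \#P-hard unless its function set is tractable for Holant$^*$ or for $\CSP_2^c$. They also proved that $\CSP_2^c$ has four tractable families: $\sP$, $\sA$, a twisted copy $\sA^\alpha$ of $\sA$, and the local affine functions $\sL$.

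Both parts of that proof are long case analyses. For $\CSP_2^c$, functions outside $\sA$, $\sA^\alpha$ and $\sL$ are brought to lists of normal forms, and gadgets are designed for their combinations. For Holant$^c$, a series of functions of arity three and four is examined, with the help of the dichotomies for Holant$^*$, symmetric Holant$^c$ and bounded degree \#CSP.

Much later work rests on these results. Backens~\cite{Bac21} extended the Holant$^c$ dichotomy to complex values, using the $\CSP_2^c$ theorem of~\cite{CLX18}. The dichotomies for real Holant~\cite{CFS20,SC20} and complex Boolean Holant~\cite{LM26,LMW26} build on the same line of work. Recently Zhou~\cite{Zho26} and Liu~\cite{Liu26} proved Holant dichotomies on every finite domain by invariant theory. Their criteria are tests on all gadgets with four external edges, rather than an explicit list of families. We know of no earlier short derivation of the list.

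\subsection{Our Results}

We reprove the dichotomy for complex valued $\CSP_2^c$ (Theorem~\ref{thm:csp2}) and the dichotomy for real valued Holant$^c$ (Theorem~\ref{thm:main}), both in full. We assume only the \#CSP dichotomy and the standard closure properties of $\sA$. No lemma of~\cite{CLX18} and no other Holant dichotomy is used.

Two observations shorten the $\CSP_2^c$ proof. First, a function outside $\sP$ yields either hardness or free use of all linear equations over $\ZZ_2$. So we use this function at the start, whereas in~\cite{CLX18} it is combined with the others only at the end. Second, once linear equations are free, one gadget compares any number of functions of any arities (Lemma~\ref{lem:key}). No normal forms are needed, and $\sA$, $\sA^\alpha$ and $\sL$ come out of the same calculation. For Holant$^c$, we replace the classification of small functions by the study of a single traceless $2\times2$ matrix.

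Several ingredients are borrowed. The family $\sL$ and its algorithm are from~\cite{CLX18}. So are the use of the pointwise square $f^2$, and the device of pinning to a closest pair of non-proportional restrictions. Lemma~\ref{lem:cube} is the known description of affine functions as nonclassical quadratic phases~\cite{TZ12,Lab22}, which also appears in the Holant setting in~\cite{Fin26}. Joining two copies of a real function to form a Gram matrix is standard~\cite{CLX18,LW18,CFS20}. So is interpolation on eigenvalues, of which very general forms are given in~\cite{Zho26,Liu26}. Passing to \#CSP through an {\sc Equality} in another basis goes back at least to~\cite{CHL12}, and triangle gadgets appear in~\cite{CLX18,Bac21}. We include proofs of what we use from these sources.

\subsection{Techniques by Examples}

The following functions are taken from~\cite{CLX18}. Let $f_{2^r-1}$ be the indicator function of the subspace whose coordinates are the $2^r-1$ nonzero linear forms on $\ZZ_2^r$. Let $g$ be the function of arity $14$ whose coordinates, on its support, are the seven nonzero linear forms on $\ZZ_2^3$ and their complements, and whose value there is $(-1)^{x_1x_2x_3}$. Then $\CSP_2^c(f_{15},g)$ is \#P-hard, while $\CSP_2^c(f_{31},g)$ is tractable.

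Here is how our proof sees the difference. Take a cube in the support of a function, with base point $s$ and directions $a,b,c$. The alternating product of the eight values on it is a sign $(-1)^d$. Among the coordinates that change along all three directions, let $N_0$ and $N_1$ count those where $s$ is $0$ and $1$ respectively. For sets not contained in $\sP$, we show that the problem is \#P-hard unless one relation
\[
d\equiv\lambda_0N_0+\lambda_1N_1\pmod 2
\]
holds for all cubes of all functions in the set.

For $g$, the triple $(N_0,N_1,d)$ is $(1,1,1)$ modulo $2$ if $a,b,c$ are independent, and $(0,0,0)$ otherwise. For $f_{15}$, a cube with $s,a,b,c$ independent gives $(1,1,0)$. No relation fits both functions, so together they are \#P-hard. For $f_{31}$, each $N_t$ counts the solutions of four linear equations in five unknowns, and is therefore even. All its triples are $(0,0,0)$, so $d\equiv N_1$ fits both $f_{31}$ and $g$. This relation places them in $\sL$.

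\section{Preliminaries}

Functions map $\{0,1\}^n$ to the algebraic complex numbers. We identify $\{0,1\}$ with $\ZZ_2$, a unary function with a column vector, and a binary function with a $2\times2$ matrix. We write $\Delta_0=(1,0)\tp$ and $\Delta_1=(0,1)\tp$, and $(=_n)$ for the {\sc Equality} function of arity $n$. The indicator of a condition $C$ is $[C]$. For bit strings, $|x|$ is the Hamming weight and $xy$ is the coordinatewise product. We put $\alpha=e^{\pi i/4}$.

An instance of $\Hol(\sF)$ is a multigraph with a function from $\sF$ at every vertex, whose arguments are the incident edge ends. Its value is the sum, over all $0$-$1$ assignments to the edges, of the product of the vertex functions. A \emph{gadget} is such a graph with dangling edges, and it defines a function of those edges. Set
\[
\Hol^c(\sF)=\Hol(\sF\cup\{\Delta_0,\Delta_1\}),\qquad
\CSP_2^c(\sF)=\Hol^c(\sF\cup\{=_2,=_4,=_6,\dots\}).
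\]
All even {\sc Equalities} are gadgets over $(=_4)$. The problem $\Hol^*(\sF)$ is $\Hol(\sF)$ with all unary functions added. In $\CSP(\sF)$ we sum a product of functions from $\sF$ over all values of the variables, with no restriction on how often a variable occurs.

As in~\cite{CLX18}, $\sF$ may be infinite. Then the tables of the functions are part of the input, and \#P-hardness means that some finite subset is \#P-hard. The zero function belongs to every family below and will be ignored.

The \emph{support} $\supp(f)$ is the set where $f\ne0$. If it is an affine subspace, we can choose \emph{free variables} among the arguments of $f$. They take all values on the support, and every other variable is an affine form in them.

\begin{definition}
The family $\sP$ consists of the products of unary functions and functions $[x_j=x_k]$ and $[x_j\ne x_k]$.
\end{definition}

Thus the support of a function in $\sP$ is defined by equations $x_j=c$ and $x_j+x_k=c$. A nowhere zero function in $\sP$ is a product of unary functions.

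\begin{definition}
A function is in $\sA$ if its support is affine and it equals $\kappa\, i^{L+2Q}$ there. Here $\kappa\neq0$ is a constant, and $L$ and $Q$ are integer polynomials in the free variables, with $L$ linear and $Q$ a combination of products of two distinct variables.
\end{definition}

All nonzero values of a function in $\sA$ have the same fourth power. The following is the only result we quote.

\begin{theorem}[\cite{CLX14}]\label{thm:csp}
The family $\sA$ is closed under products and under summing out a variable. If $\sF\subseteq\sP$ or $\sF\subseteq\sA$, then $\CSP(\sF)$ is computable in polynomial time. For every other $\sF$ it is \#P-hard.
\end{theorem}

A function is \emph{decomposable} if it is a tensor product across a partition of its variables into two nonempty sets. Let $\sT$ be the family of tensor products of functions of arity at most two. For a $2\times2$ matrix $U$ and a function $f$ of arity $n$, we write $Uf$ for $U^{\otimes n}f$, and $U\sF=\{Uf\mid f\in\sF\}$. Finally, $Z=\frac1{\sqrt2}\sm{1&1\\i&-i}$.

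\section{Local Affine Functions}

For $f$ of arity $n$ and $\sigma\in\{0,1\}^n$, let $(M_\sigma f)(x)=\alpha^{|\sigma x|}f(x)$.

\begin{definition}[\cite{CLX18}]
A function $f$ is in $\sA^\alpha$ if $M_{1\cdots1}f\in\sA$. It is in $\sL$ if $M_\sigma f\in\sA$ for every $\sigma\in\supp(f)$.
\end{definition}

Equivalently $\sA^\alpha=\diag(1,\alpha)\sA$, since multiplication by $i^{|x|}$ is a bijection of $\sA$.

\subsection{Algorithm}

\begin{lemma}[\cite{CLX18}]\label{lem:alg}
If $\sF$ is contained in one of $\sP$, $\sA$, $\sA^\alpha$, $\sL$, then $\CSP_2^c(\sF)$ is computable in polynomial time.
\end{lemma}

\begin{proof}
Each family contains $\Delta_0$, $\Delta_1$ and the even {\sc Equalities}. For $\sP$ and $\sA$, apply Theorem~\ref{thm:csp} with the edges as variables.

For the other two families we choose an edge assignment $\sigma$. For $\sA^\alpha$, let $\sigma$ be $1$ everywhere. For $\sL$, all supports are affine, so Gaussian elimination finds a $\sigma$ that lies in the support at every vertex, or else shows that the value is $0$. Now apply $M_\sigma$ at every vertex, with $\sigma$ restricted to the incident edges. All vertex functions become members of $\sA$, and each edge $e$ gains a factor $i^{\sigma_ex_e}$. Cancel this factor with the unary function $i^{-\sigma_ex_e}\in\sA$. We obtain an instance of $\CSP(\sA)$ with the same value.
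\end{proof}

\subsection{Characterization}

Let $f$ have affine support $S$. A \emph{direction} of $f$ is a difference of two points of $S$. A \emph{cube} of $f$ is a tuple $q=(s;a,b,c)$, where $s\in S$ and $a,b,c$ are directions, not necessarily independent. Define
\[
\delta_f(q)=\prod_{\epsilon\in\{0,1\}^3}f(s+\epsilon_1a+\epsilon_2b+\epsilon_3c)^{(-1)^{|\epsilon|}}.
\]
This expression is multiplicative in $f$ and is unchanged by scaling $f$. It equals $1$ if one of $a,b,c$ is zero. Cancelling the four values on a common face gives
\begin{equation}\label{eq:cocycle}
\delta_f(s;a+a',b,c)=\delta_f(s;a,b,c)\,\delta_f(s+a;a',b,c).
\end{equation}

Let $\ell$ be an affine form over $\ZZ_2$, with its values read as the integers $0$ and $1$, and let $t\ne0$. For the function $t^{\ell(x)}$ we have
\begin{equation}\label{eq:form}
\delta_{t^\ell}(q)=
\begin{cases}
t^{\pm4}&\text{if $\ell$ changes along each of $a,b,c$,}\\
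1&\text{otherwise.}
\end{cases}
\end{equation}
Indeed, in the first case $\ell$ takes one value at the four even $\epsilon$ and the other value at the four odd $\epsilon$. In the second case the factors cancel in pairs.

\begin{lemma}\label{lem:cube}
A function $f$ with affine support is in $\sA$ if and only if $\delta_f(q)=1$ for all its cubes.
\end{lemma}

\begin{proof}
Use the free variables to identify the support with $\ZZ_2^r$, and scale so that $f(0)=1$. Since $(-1)^{xy}=i^x\,i^y\,(i^{x\oplus y})^3$, a function $i^{L+2Q}$ is a product of functions $i^\ell$. By~\eqref{eq:form} it has $\delta\equiv1$.

Conversely, suppose $\delta_f\equiv1$, and let $e_j$ denote the unit vectors. The cubes $(0;e_j,e_j,e_j)$ and $(0;e_j,e_j,e_k)$ give
\[
f(e_j)^4=1,\qquad f(e_j+e_k)=\pm f(e_j)f(e_k).
\]
So some function $g=i^{L+2Q}$ agrees with $f$ at all points of weight at most two. If $x_j=x_k=x_l=1$ for distinct $j,k,l$, the other seven points of the cube $(x;e_j,e_k,e_l)$ have smaller weight than $x$. As $\delta_f=\delta_g=1$ on this cube, induction on weight gives $f=g$.
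\end{proof}

\begin{corollary}\label{cor:twist}
Let $f$ have affine support. Then $M_\sigma f\in\sA$ if and only if $\delta_f(s;a,b,c)=(-1)^{|\sigma abc|}$ for all cubes of $f$.
\end{corollary}

\begin{proof}
By~\eqref{eq:form} and $\alpha^{\pm4}=-1$, we have $\delta_{M_\sigma f}(s;a,b,c)=(-1)^{|\sigma abc|}\delta_f(s;a,b,c)$.
\end{proof}

\section{Complexity dichotomy for $\CSP_2^c$}

\begin{theorem}\label{thm:csp2}
Let $\sF$ be a set of complex valued functions. If $\sF$ is contained in one of $\sP$, $\sA$, $\sA^\alpha$, $\sL$, then $\CSP_2^c(\sF)$ is computable in polynomial time. For every other $\sF$ it is \#P-hard.
\end{theorem}

The algorithms are in Lemma~\ref{lem:alg}. This section proves hardness.

\subsection{Notations}

An \emph{even formula} is a product of functions from $\sF$, applied to variables and to the constants $0,1$, in which every variable occurs an even number of times. Let $\sE$ be the set of functions obtained from even formulas by summing out some variables and multiplying by a nonzero constant. This set is closed under products, summation, and substitution of variables or constants for variables. It contains the pointwise square $f^2$ of every $f\in\sF$.

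Take an instance of \#CSP over a finite subset of $\sE$, and replace each constraint by its formula, with fresh summation variables. Now every variable occurs an even number of times. It can be represented by an even {\sc Equality}, or by a factor $2$ if it does not occur. Each constant is represented by $\Delta_0$ or $\Delta_1$. This is a reduction to $\CSP_2^c(\sF)$. By Theorem~\ref{thm:csp}, that problem is therefore \#P-hard unless $\sE\subseteq\sP$ or $\sE\subseteq\sA$.

So for the rest of the section we assume
\begin{equation}\label{eq:assume}
\sF\not\subseteq\sP,\qquad\text{and}\qquad \sE\subseteq\sP\ \text{ or }\ \sE\subseteq\sA.
\end{equation}
We must show that $\sF$ lies in $\sA$, $\sA^\alpha$ or $\sL$. Every $f\in\sF$ has affine support, because $f^2$ does.

\subsection{Linear Equations}

\begin{lemma}\label{lem:xor}
We have $\sE\subseteq\sA$ and $[x+y+z=0]\in\sE$, with addition in $\ZZ_2$.
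\end{lemma}

\begin{proof}
Take $f\in\sF\setminus\sP$ and choose free variables for its support.

Suppose first that some variable $z$ of $f$ depends on at least two free variables, among them $x$ and $y$. In $f^2$, set the other free variables to $0$ and sum out the dependent variables other than $z$. Each sum has at most one nonzero term, so we get $h\in\sE$ whose support is given by $x+y+z=c$ for some constant $c$. This $h$ is not in $\sP$. Hence $\sE\subseteq\sA$, and $h^4$ is a multiple of $[x+y+z=c]$. Finally,
\[
[x+y+z=0]=\sum_w\,[x+y+w=c]\,[w+z+0=c].
\]

Otherwise each variable of $f$ is, on the support, a constant, a free variable, or the complement of one. Let $g$ be the nowhere zero function that $f$ induces on the free variables. It is not a product of unary functions, since $f\notin\sP$. So for some free variable $x$, the ratio $g|_{x=1}/g|_{x=0}$ is not constant. At some point, then, this ratio changes when a single free variable $y$ is flipped. Fixing the remaining free variables at that point turns $g$ into a nonsingular matrix $\gamma(x,y)$ without zero entries.

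Substitute into $f$ the values of all variables that have become constant. This leaves $\varphi(X,Y)$, where $X$ lists the variables determined by $x$, including $x$, and $Y$ lists those determined by $y$. Let $X_0$ and $Y_0$ be their values when $x=0$ and $y=0$. Then
\[
\varphi(X,Y)\,\varphi(X,Y_0)\,\varphi(X_0,Y)
\]
is an even formula. Summing out everything except $x$ and $y$ gives
\[
h(x,y)=\gamma(x,y)\gamma(x,0)\gamma(0,y)\in\sE .
\]
This matrix is again nonsingular without zero entries, so $h\notin\sP$. Hence $\sE\subseteq\sA$, and $h=\kappa\, i^{mx+ny}(-1)^{xy}$ for some integers $m,n$. Now $h(x,y)h(x,0)^3h(0,y)^3=\kappa^7(-1)^{xy}$, so $(-1)^{xy}\in\sE$. Finally,
\[
\sum_w(-1)^{wx}(-1)^{wy}(-1)^{wz}=2\,[x+y+z=0].\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:subst}
Consider a product of functions from $\sF$ whose arguments are affine forms over $\ZZ_2$ in $y=(y_1,\dots,y_k)$. If every form occurs an even number of times, then the product, as a function of $y$, is in $\sA$.
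\end{corollary}

\begin{proof}
Replacing each form $\ell$ by a new variable $z_\ell$ gives an even formula. Each function $[z_\ell=\ell(y)]$ is in $\sE$, since Lemma~\ref{lem:xor} lets us add the terms of $\ell$ one at a time. Multiply the formula by these functions and sum out all $z_\ell$. The result is the given product, which is therefore in $\sE\subseteq\sA$.
\end{proof}

\subsection{The Cube Gadget}

For a cube $q=(s;a,b,c)$ and $t\in\{0,1\}$, let
\[
N_t(q)=\#\{j\mid a_j=b_j=c_j=1,\ s_j=t\}.
\]

\begin{lemma}\label{lem:key}
For $1\le k\le m$, let $q_k$ be a cube of a function $f_k\in\sF$. Repetitions are allowed. If $\sum_kN_0(q_k)$ and $\sum_kN_1(q_k)$ are both even, then $\prod_k\delta_{f_k}(q_k)=1$.
\end{lemma}

\begin{proof}
Let $q=(s;a,b,c)$ be a cube of $f\in\sF$. Define
\[
G_{f,q}(y_1,y_2,y_3)=\prod_{\epsilon\in\{0,1\}^3}f(s+\epsilon_1y_1a+\epsilon_2y_2b+\epsilon_3y_3c)^{\mu(\epsilon)},
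\]
where $\mu(\epsilon)=1$ if $|\epsilon|$ is even and $\mu(\epsilon)=7$ if $|\epsilon|$ is odd. Since $f^2\in\sA$, the function $f^8$ is constant on the support, so $f^7$ is proportional to $1/f$ there. Up to a nonzero constant, $G_{f,q}$ is therefore
\[
\delta_f(s;y_1a,y_2b,y_3c)=\delta_f(q)^{y_1y_2y_3}.
\]

Now count the affine forms that occur as arguments. In the factor indexed by $\epsilon$, the $j$th argument is
\[
s_j+\epsilon_1a_jy_1+\epsilon_2b_jy_2+\epsilon_3c_jy_3 .
\]
If $a_j=0$, two factors that differ only in $\epsilon_1$ have the same $j$th argument, and together they use it $1+7$ times. Such a position $j$ contributes an even number of occurrences to every form. The same holds if $b_j=0$ or $c_j=0$. If $a_j=b_j=c_j=1$, position $j$ contributes an odd number of occurrences to each of the eight forms with constant term $s_j$, and none to the others. Hence every form with constant term $t$ occurs $N_t(q)$ times modulo $2$.

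It follows that every form occurs an even number of times in $\prod_kG_{f_k,q_k}$. By Corollary~\ref{cor:subst}, the function $\rho^{y_1y_2y_3}$ is in $\sA$, where $\rho=\prod_k\delta_{f_k}(q_k)$. On the cube $(0;e_1,e_2,e_3)$ this function has $\delta=\rho^{-1}$. So $\rho=1$ by Lemma~\ref{lem:cube}.
\end{proof}

\subsection{Putting Things Together}

\begin{proof}[Proof of Theorem~\ref{thm:csp2}]
Assume~\eqref{eq:assume}. Lemma~\ref{lem:key}, applied to two copies of one cube, shows that $\delta_f(q)=(-1)^{d_f(q)}$ for some $d_f(q)\in\ZZ_2$. The same lemma says that $(0,0,1)$ is not in the span of the vectors
\[
\bigl(N_0(q),N_1(q),d_f(q)\bigr)\in\ZZ_2^3\qquad(f\in\sF,\ q\text{ a cube of }f).
\]
So some linear functional vanishes on all these vectors and is $1$ on $(0,0,1)$. In other words, there are $\lambda_0,\lambda_1\in\ZZ_2$ such that, for all $f\in\sF$ and all cubes of $f$,
\begin{equation}\label{eq:law}
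d_f(s;a,b,c)\equiv\lambda_0N_0+\lambda_1N_1\equiv\lambda_0|abc|+(\lambda_0+\lambda_1)|sabc|\pmod2 .
\end{equation}

\begin{enumerate}
\item If $\lambda_0=\lambda_1=0$, then $\sF\subseteq\sA$ by Lemma~\ref{lem:cube}.

\item If $\lambda_0=\lambda_1=1$, then $\sF\subseteq\sA^\alpha$ by Corollary~\ref{cor:twist} with $\sigma=1\cdots1$.

\item If $\lambda_0\ne\lambda_1$, substitute~\eqref{eq:law} into~\eqref{eq:cocycle}. Modulo $2$, the exponents on the two sides differ by $|aa'bc|$. Hence $|aa'bc|$ is even for any four directions of $f$. Taking $a'=a$ shows that $|abc|$ is even. Taking $a'=s+\sigma$ shows that $|sabc|\equiv|\sigma abc|$ for every $\sigma\in\supp(f)$. Thus $d_f(s;a,b,c)\equiv|\sigma abc|$ for every such $\sigma$, and $\sF\subseteq\sL$ by Corollary~\ref{cor:twist}.\qedhere
\end{enumerate}
\end{proof}

\section{Complexity dichotomy for Holant$^c$}

In this section $\sF$ is real valued. We may regard a function as a matrix by letting some variables index the rows and the others the columns. Products and transposes of such matrices are gadgets.

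\begin{lemma}\label{lem:interp}
Let $\sG$ be a finite set containing a function with matrix $M=\lambda_0v_0v_0\tp+\lambda_1v_1v_1\tp$, where $v_0,v_1$ are real orthonormal vectors and $\lambda_0,\lambda_1$ are distinct positive numbers. Let $M'=\mu_0v_0v_0\tp+\mu_1v_1v_1\tp$ with $\mu_0,\mu_1$ algebraic. Then $\Hol(\sG\cup\{M'\})\leT\Hol(\sG)$.
\end{lemma}

\begin{proof}
An instance with $n$ copies of $M'$ has value $\sum_{j=0}^nc_j\mu_0^j\mu_1^{n-j}$, where the $c_j$ do not depend on $\mu_0,\mu_1$. Replacing every copy by $M^m$ gives $\sum_jc_j(\lambda_0^j\lambda_1^{n-j})^m$. The numbers $\lambda_0^j\lambda_1^{n-j}$ are distinct and nonzero. So the values for $m=1,\dots,n+1$ determine the $c_j$ through a Vandermonde system.
\end{proof}

Call a function \emph{available} if it can be obtained from $\sF\cup\{\Delta_0,\Delta_1\}$ by finitely many gadget constructions, nonzero scalings, and steps from $M$ to $M'$ as in Lemma~\ref{lem:interp}. Undoing the steps in reverse order shows that $\Hol(\sG)\leT\Hol^c(\sF)$ for every finite set $\sG$ of available functions. This reduction uses only finitely many members of $\sF$.

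We record two consequences. In both, if the two nonzero eigenvalues coincide, a scaling takes the place of Lemma~\ref{lem:interp}.
\begin{itemize}
\item[(a)] If a real matrix $G$ of rank two is available, so is the orthogonal projection onto its column space. Use $M=GG\tp$ and $\mu_0=\mu_1=1$.
\item[(b)] If a real positive definite $2\times2$ matrix $D$ is available, so are $D^{-1}$ and $D^{-1/2}$. Hence, if a real nonsingular $2\times 2$ matrix $A$ is available, so is $A^{-1}=A\tp(AA\tp)^{-1}$.
\end{itemize}

Let $B$ be a nonzero real $2\times2$ matrix of trace zero, and let $\|B\|^2$ be the sum of the squares of its entries. Define
\[
\Pi_B(x,y,x',y')=I(x,y)I(x',y')+\frac2{\|B\|^2}B(x,y)B(x',y'),
\]
where $I$ is the identity matrix. Scaling $B$ does not change $\Pi_B$. If $B$ is diagonal, then $\Pi_B$ is twice $(=_4)$. In general $I$ and $B$ are orthogonal as vectors in $\mathbb{R}^4$, so $\Pi_B$ is twice the projection onto their span. By~(a):
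\begin{itemize}
\item[(c)] Suppose a real ternary function is available, and its two restrictions along one variable span the same plane as $I$ and $B$. Then $\Pi_B$ is available.
\end{itemize}

The next three lemmas produce some $\Pi_B$, improve $B$, and use the result to simulate \#CSP.

\begin{lemma}\label{lem:plane}
If $\sF\not\subseteq\sT$, then $\Pi_B$ is available for some $B$.
\end{lemma}

\begin{proof}
Some member of $\sF$ has a non-decomposable tensor factor $f$ of arity at least three. Pinning the other factors to points of their supports makes $f$ available and real. We may assume that $(=_4)$ is not available, since otherwise we are done.

Let $J$ be a nonempty proper subset of the variables of $f$. For an assignment $u$ to the other variables, let $f_u$ be the resulting function on $J$, which we call a \emph{slice}.

\smallskip\noindent
\emph{Claim. For every nonzero slice $g$, there are $u,u'$ at Hamming distance one such that $f_u$ is a nonzero multiple of $g$ and $f_{u'}$ is not a multiple of $g$.}
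\smallskip

Since $f$ is non-decomposable, such $u,u'$ exist at some distance. Choose them at the least possible distance $m$, and pin the variables outside $J$ on which they agree. Every other assignment to the $m$ remaining variables outside $J$ gives the zero slice, as a nonzero slice would give a closer pair. Let these $m$ variables index rows, and let $J$ index columns. The matrix has exactly two nonzero rows. They are linearly independent, and their indices $w,w'\in\{0,1\}^m$ are complementary. By~(a), the function
\[
p(z,z')=\bigl[\,z=z'\in\{w,w'\}\,\bigr]\qquad(z,z'\in\{0,1\}^m)
\]
is available. If $m\ge2$, take two copies of $p$ and join all corresponding variables except $z_1$ and $z'_1$. This realizes $(=_4)$, contrary to our assumption. So $m=1$, which proves the claim.

Apply the claim with $J=\{x_1\}$. The two slices together form a nonsingular binary function $A$, obtained from $f$ by pinning. Call its variables $x_1,x_2$. Apply the claim again with $J=\{x_1,x_2\}$ and $g=A$. We get an available ternary function whose restrictions along the third variable are a nonzero multiple of $A$ and a matrix $A'$ that is not a multiple of $A$. By~(b) we can attach $A^{-1}$ to $x_1$. The restrictions then span the plane of $I$ and the non-scalar matrix $A^{-1}A'$. Apply~(c), with $B$ the traceless part of $A^{-1}A'$.
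\end{proof}

\begin{lemma}\label{lem:normal}
If $\Pi_B$ is available for some $B$, then it is available for some symmetric or skew-symmetric $B$.
\end{lemma}

\begin{proof}
Suppose $B$ is neither, and scale it so that $\|B\|^2=2$. The symmetric part of $B$ is traceless, so a real orthogonal change of basis makes its diagonal zero. The skew-symmetric part has zero diagonal in every orthonormal basis. In the new basis, therefore,
\[
B=\begin{pmatrix}0&b\\c&0\end{pmatrix},\qquad |b|\ne|c|.
\]
Order the basis so that $b\ne0$. A real orthogonal change of basis commutes with gadget constructions and with Lemma~\ref{lem:interp}. It also preserves $I$, traces, norms, symmetry and skew-symmetry. So we may compute in the new basis, remembering that the two pinning functions have become some orthonormal pair of vectors.

Joining $y$ to $y'$ in $\Pi_B$ gives $I+BB\tp=\diag(1+b^2,1+c^2)$. By Lemma~\ref{lem:interp}, all diagonal matrices are available. Attaching $\diag(1,0)$ to a suitable one of the original pinning functions gives a nonzero multiple of $(1,0)\tp$. So we can pin to $0$ in the new basis.

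Pin $x'=0$ in $\Pi_B$, and rename $y'$ as $z$. The restrictions at $z=0$ and $z=1$ are $I$ and $bB$. Let $t=\sqrt{|b/c|}$ if $c\ne0$, and $t=1$ otherwise. Attach $\diag(1,t)$, $\diag(1,1/t)$ and $\diag(1,t/b^2)$ to $x$, $y$ and $z$ respectively. This gives a function $h(x,y,z)$ with restrictions
\[
I\quad\text{and}\quad\begin{pmatrix}0&1\\\tau&0\end{pmatrix},\qquad \tau=ct^2/b\in\{0,1,-1\}.
\]
If $\tau=\pm1$, we are done by~(c). If $\tau=0$, then $h(x,y,z)=[y=x+z]$, with addition in the integers. The triangle gadget
\[
\sum_{u,v,w}h(x,w,u)\,h(y,w,v)\,h(u,z,v)
\]
imposes $x+u=y+v=w\in\{0,1\}$ and $u+v=z$. Its restrictions at $z=0$ and $z=1$ are $I$ and $\sm{0&1\\1&0}$, so~(c) applies again.
\end{proof}

\begin{lemma}\label{lem:tocsp}
Suppose $\Pi_B$ is available, where $B$ is symmetric or skew-symmetric, and is not diagonal. Then $\Hol^c(\sF)$ is \#P-hard unless $\sF\subseteq\sA$, or $\sF\subseteq U\sP$ with $U$ real orthogonal or $U=Z$.
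\end{lemma}

\begin{proof}
Scale $B$ so that $\|B\|^2=2$. If $B$ is symmetric, there are real orthonormal $u_0,u_1$ with
\[
I=u_0u_0\tp+u_1u_1\tp,\qquad B=u_0u_0\tp-u_1u_1\tp .
\]
Since $B$ is not diagonal, we can choose signs so that both first coordinates are positive. If $B$ is skew-symmetric, let $u_0$ and $u_1=\bar u_0$ be the columns of $Z$. Then
\[
I=u_0u_1\tp+u_1u_0\tp,\qquad B=\pm i\,(u_0u_1\tp-u_1u_0\tp).
\]
In both cases the matrix $U$ with columns $u_0,u_1$ is unitary, and its first row $(w_0,w_1)$ is positive. Expanding $\Pi_B$ shows that, up to the order of the variables and a factor $2$, it equals
\[
R=\sum_{j=0}^1u_j\otimes u_j\otimes\bar u_j\otimes\bar u_j .
\]

The real vector $v=u_0+u_1$ is available. In the skew-symmetric case it is $\sqrt2\,\Delta_0$. In the symmetric case, pinning two variables of $R$ to $0$ gives $D=\sum_jw_j^2u_ju_j\tp$, and $v=D^{-1/2}\Delta_0$ is available by~(b). We have
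\[
u_j\tp\bar u_l=[j=l],\qquad v\tp u_j=v\tp\bar u_j=1 .
\]

For $k\ge1$, chain $k$ copies of $R$, joining a $u$-variable of each copy to a $\bar u$-variable of the next. Leave $k$ of the remaining $\bar u$-variables open and attach $v$ to all other open variables. The result is
\[
V_k=\bar u_0^{\otimes k}+\bar u_1^{\otimes k}.
\]

Let $\sF'=\sF\cup\{\Delta_0\}$. In an instance of $\CSP(U^{-1}\sF')$, replace each constraint $U^{-1}f$ by $f$, and each variable with $k\geq1$ occurrences by the gadget $V_k$. Unused variables contribute a factor $2$. The rows of $U^{-1}$ are $\bar u_0\tp$ and $\bar u_1\tp$, so contracting $f$ with $\bar u_{j_1}\otimes\dots\otimes\bar u_{j_n}$ gives $(U^{-1}f)(j_1,\dots,j_n)$. The value of the instance is therefore preserved, and
\[
\CSP(U^{-1}\sF')\leT\Hol^c(\sF).
\]

By Theorem~\ref{thm:csp}, the problem is \#P-hard unless $U^{-1}\sF'$ lies in $\sP$ or in $\sA$. In the first case $\sF\subseteq U\sP$. In the second, $U^{-1}\Delta_0=(w_0,w_1)\tp\in\sA$ forces $w_0=w_1=1/\sqrt2$. Then $U(x,j)=\zeta^x(-1)^{xj}/\sqrt2$ with $\zeta\in\{1,-1,i\}$, which is a binary function in $\sA$. Since $\sA$ is closed under products and summation, $\sF\subseteq U\sA\subseteq\sA$.
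\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
Let $\sF$ be a set of real valued functions. Then $\Hol^c(\sF)$ is \#P-hard unless one of the following holds.
\begin{enumerate}
\item $\sF\subseteq\sT$, or $\sF\subseteq U\sP$ with $U$ real orthogonal or $U=Z$. In this case $\Hol^*(\sF)$ is computable in polynomial time.
\item $\sF$ is contained in one of $\sP$, $\sA$, $\sA^\alpha$, $\sL$. In this case $\CSP_2^c(\sF)$ is computable in polynomial time.
\end{enumerate}
In either case $\Hol^c(\sF)$ is computable in polynomial time.
\end{theorem}

\begin{proof}
Suppose $\sF\not\subseteq\sT$. By Lemmas~\ref{lem:plane} and~\ref{lem:normal}, $\Pi_B$ is available for a symmetric or skew-symmetric $B$. If $B$ is diagonal, then $(=_4)$ is available, so $\CSP_2^c(\sF)\leT\Hol^c(\sF)$ and Theorem~\ref{thm:csp2} applies. If $B$ is not diagonal, Lemma~\ref{lem:tocsp} applies. This proves the hardness statement.

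The families in the first case contain all unary functions. An instance over $\sT$ splits into paths and cycles, which are evaluated by multiplying $2\times2$ matrices. In an instance over $U\sP$, write each vertex function as $Ug$ with $g\in\sP$, and move the copies of $U$ onto the edges. Each edge then carries $U\tp U$, which is $I$ or $\sm{0&1\\1&0}$. This is an instance of $\CSP(\sP)$, so Theorem~\ref{thm:csp} applies. The second case is Lemma~\ref{lem:alg}. Finally, every instance of $\Hol^c(\sF)$ is an instance of both $\Hol^*(\sF)$ and $\CSP_2^c(\sF)$.
\end{proof}

\end{document}
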